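\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Lattice $3$-polytopes with few lattice points for their volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a lattice $3$-polytope with $n$ lattice points and width larger than one has normalized volume at most $12n-40$, with equality for a single equivalence class. This was conjectured by Blanco and Santos, who verified it for $n\le 11$, and by Duong for clean tetrahedra.
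We also extend the top of their classification to all larger sizes: for each $n\ge 11$ exactly five classes have volume above $12(n-4)$, and the clean tetrahedra of volume above $10n-26$ lie in ten explicit sequences, whose first terms are the eight terminal tetrahedra. For width at least three the volume is at most $9n-19$ when $n\ge7$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let $P\subset\R^3$ be a \emph{lattice $3$-polytope}, that is, a three-dimensional polytope with vertices in $\Z^3$. Its \emph{size} is its number of lattice points, and its \emph{width} is the smallest length of $u(P)$ for a non-zero integer linear functional $u$. Volumes are normalized so that unimodular simplices have volume one, and polytopes are considered up to \emph{$\Z$-equivalence}, the action of the affine automorphisms of the lattice. A lattice tetrahedron is \emph{clean} if its vertices are its only boundary lattice points.

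Blanco and Santos~\cite{5points} classified the lattice $3$-polytopes of size five. Exactly nine of them have width larger than one, and eight of the nine are clean tetrahedra, with volumes
\[
4,\ 5,\ 7,\ 11,\ 13,\ 17,\ 19,\ 20.
\]
These are the numbers $12\pm1$, $12\pm5$, $12\pm7$ and $12\pm8$. Table~\ref{table:main} continues this pattern to an arbitrary number $k$ of interior lattice points, and our main result says that it governs the polytopes of largest volume in every size:

\begin{theorem}
\label{thm:main}
Let $P$ be a lattice $3$-polytope of size $n$ and width larger than one.
\begin{enumerate}
\item $\vol(P)\le 12n-40$, with equality if and only if $P$ is $\Z$-equivalent to the tetrahedron $W(12n-40)$ of Table~\ref{table:main}.
\item If $n\ge 11$ and $\vol(P)>12(n-4)$, then $P$ is $\Z$-equivalent to exactly one of
\[
W(12n-40),\quad V(12n-41),\quad U(12n-43),\quad U(12n-47),\quad V(12n-47).
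\]
All five have size $n$ and width two.
\item If $P$ is a clean tetrahedron and $\vol(P)>10n-26$, then $P$ is $\Z$-equivalent to a tetrahedron of Table~\ref{table:main}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|c|}
\hline
\textbf{Name} & \multicolumn{1}{c|}{\textbf{Vertices}} & \textbf{Volume $N$}\\
\hline
$U(N)$ & $(-1,1,N)$, $(1,1,0)$, $(1,0,0)$, $(0,-1,0)$ & $12k\pm1$, \ $12k\pm5$\\
$V(N)$ & $(2,-1,N)$, $(0,1,0)$, $(-1,0,0)$, $(-1,-1,0)$ & $12k\pm1$, \ $12k\pm7$\\
$W(N)$ & $(2,-1,1+\frac N2)$, $(0,1,0)$, $(-1,1,0)$, $(-1,-1,1)$ & $12k\pm8$\\
\hline
\end{tabular}
\medskip
\caption{Ten clean tetrahedra with $k\ge1$ interior lattice points, hence of size $n=k+4$. They are pairwise inequivalent for $k\ge2$. For $k=1$ they give the eight clean tetrahedra of size five.}
\label{table:main}
\end{table}

Part (1) is Conjecture~1 of~\cite{enumeration}, where it is verified for $n\le 11$ by a computer enumeration. We prove it for $n\ge 8$, and take the three smallest sizes from that paper. Its restriction to clean tetrahedra, the bound $12k+8$, is a conjecture of Duong~\cite[Section~9]{Duong}; see also~\cite[Conjecture~7.6]{Balletti}.

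Section~\ref{sec:preliminaries} collects the known results that we need, and Section~\ref{sec:structure} contains the two steps on which Theorem~\ref{thm:main} rests. The first one shows that boundary points contribute much less to the volume than interior points may do.

\begin{theorem}
\label{thm:pick}
Let $P$ be a lattice $3$-polytope with $k\ge1$ interior and $b$ boundary lattice points. Then $\vol(P)\le 12k+2b+2$. If $k\ge 2$, then $\vol(P)\le 12k+2b+1$.
\end{theorem}

The first bound is attained for $k=1$ and the second for every $k\ge2$ (Section~\ref{sec:towards}). In terms of the Ehrhart $h^*$-vector the first one reads $h_2^*-h_1^*\le 9h_3^*+9$, which is one of the inequalities conjectured by Balletti~\cite[Section~8]{Balletti}.

The second step is a structure theorem. A lattice polygon is \emph{reflexive} if it has exactly one interior lattice point. We call $P$ \emph{elliptic} if it has at least two interior lattice points, they all lie on a line, and the lattice projection along that line maps $P$ to a reflexive polygon, the \emph{base} of $P$.

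\begin{theorem}
\label{thm:structure}
Let $P$ be a lattice $3$-polytope of size $n\ge7$ and width larger than one.
\begin{enumerate}
\item If $\vol(P)>10n-26$, then $P$ is elliptic and its base is not a triangle.
\item If $\vol(P)>9n-19$, then $P$ has width two.
\end{enumerate}
\end{theorem}

Both coefficients of $n$ are optimal, and $10n-26$ cannot be lowered to $10n-29$, either here or in Theorem~\ref{thm:main}(3). See again Section~\ref{sec:towards}.

The idea behind the two steps is the following. The volume of $P$ is the Euler characteristic of a generic surface $Z\subset(\CC^*)^3$ with Newton polytope $P$. When $k\ge 1$, this surface is an open subset of its minimal model $X$, and Noether's formula says that $X$ has Euler characteristic $12(k+1)-K_X^2$. Comparing the two numbers gives an exact expression for $\vol(P)$ (Theorem~\ref{thm:formula}). A large volume makes $K_X^2$ small, which forces $P$ to be elliptic. What remains, in Section~\ref{sec:classification}, is an elementary study of the tetrahedra lying over seven quadrilaterals.

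\medskip

The closest earlier results are these:
\begin{itemize}
\item The classification of~\cite{5points} was extended to size six in~\cite{6points} and to sizes up to eleven in~\cite{enumeration}. Its eight clean tetrahedra, also called \emph{terminal}, had been found by Kasprzyk~\cite{Kasprzyk} and Reznick~\cite{Reznick}. Balletti~\cite[Theorem~7.7]{Balletti} checked Duong's conjecture for $k\le 11$.

\item Liu, Tang, Tao and Zhang~\cite{LTTZ} have recently completed the proof of the Zaks--Perles--Wills bound $\vol(P)\le 36(k+1)$, for $k\ge1$. It is sharp in terms of $k$ alone, but in terms of size it only gives $36(n-3)$. We do not use it.

\item Minimal models of hypersurfaces in a torus were constructed by Ishii~\cite{Ishii} and Batyrev~\cite{Batyrev}. Batyrev expresses $K_X^2$, and hence both Chern numbers of $X$, through the Fine interior of $P$, and Bohnert~\cite{Bohnert} studies these numbers in width two. For a clean tetrahedron, $Z$ is a cyclic cover of the complement of four lines in the plane; such covers of geometric genus zero and one were classified by Urz\'ua and Y\'a\~nez~\cite{UrzuaYanez}. Noether's formula is also a well-known source of the number $12$ in the theory of lattice polygons~\cite{PoonenRV}. Thus the algebro-geometric tools below are standard, and our contribution is their application to the volume and classification problems.
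\end{itemize}

\section{Preliminaries on lattice polytopes and surfaces}
\label{sec:preliminaries}

\subsection{Polygons and hollow polytopes}

The volume of a lower-dimensional lattice polytope is normalized to the lattice in its affine span. A \emph{lattice projection} is an affine map $\R^3\to\R^2$ sending $\Z^3$ onto $\Z^2$, and all our projections are of this kind. They cannot decrease the width.

A triangulation of a lattice polygon $G$ that uses all its lattice points consists of $\vol(G)$ unimodular triangles. Hence $\vol(G)\ge \#(G\cap\Z^2)-2$. Applying Euler's formula to such a triangulation of the boundary of a lattice $3$-polytope $P$ with $b$ boundary lattice points gives
\begin{equation}
\label{eq:surface}
\sum_{G\text{ facet of }P}\vol(G)=2b-4.
\end{equation}

We use three classifications. A lattice polytope is \emph{hollow} if it has no interior lattice points.

\begin{theorem}[see~\cite{PoonenRV}]
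\label{thm:reflexive}
There are sixteen classes of reflexive polygons: five triangles, seven quadrilaterals, three pentagons and one hexagon. The triangles have volume at most nine, and the other eleven polygons have width two.
\end{theorem}

The seven quadrilaterals are listed in Table~\ref{table:quadrilaterals} below.

\begin{theorem}[\cite{AWW,AKW}; see also \cite{NillZiegler}]
\label{thm:hollow}
A hollow lattice $3$-polytope of width larger than one either projects onto $\conv\{(0,0),(2,0),(0,2)\}$ or is contained in one of twelve maximal hollow polytopes, all of volume at most $36$.
\end{theorem}

\begin{theorem}[{\cite{White} and \cite[Theorem~11]{enumeration}}]
\label{thm:small}
Every lattice $3$-polytope of size four has width one. For $n\in\{5,6,7\}$, the largest volume of a lattice $3$-polytope of size $n$ and width larger than one is $12n-40$, and only one class attains it.
\end{theorem}

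We also need two folklore facts.

\begin{lemma}
\label{lemma:folklore}
\begin{enumerate}
\item A lattice polygon with exactly two interior lattice points has width two.
\item A lattice $3$-polytope with $k$ interior and $b$ boundary lattice points has volume at least $3k+b-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Place the interior points at $(0,0)$ and $(1,0)$. Together with a vertex $(x,y)$ with $|y|\ge2$ they would span a non-unimodular triangle, and a fourth lattice point of this triangle would be interior to the polygon. So the polygon lies in the strip $|y|\le1$.

(2) Take a triangulation whose vertices are the $b$ boundary points. Its dual graph is connected, so it has at least $b-3$ tetrahedra. Now insert the interior points one at a time by stellar subdivision. Each insertion replaces one tetrahedron by four, or two by six, or $j\ge3$ by $2j$.
\end{proof}

Finally, let $\MV$ denote the mixed volume in $\R^3$, normalized by $\MV(P,P,P)=\vol(P)$, and let $h_P(u)=\max_{p\in P}u(p)$. For lattice polytopes $P$ and $I$ one has~\cite[Section~5.1]{Schneider}
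\begin{equation}
\label{eq:mixed}
\MV(P,I,I)=\sum_u h_P(u)\vol(I^u),
\end{equation}
where $u$ runs over the primitive integer functionals that are maximized on a two-dimensional face $I^u$ of $I$. If $\dim I=2$ there are two such functionals, opposite to one another, and $I^u=I$ for both.

\subsection{Hypersurfaces in a torus}

Let $A\subset\Z^d$ be finite, with $P=\conv(A)$ of dimension $d$. Let $f=\sum_{m\in A}c_mt^m$ be a Laurent polynomial in $t=(t_1,\dots,t_d)$ with \emph{generic} complex coefficients, meaning that they lie in a suitable dense Zariski open set. Let $Z\subset(\CC^*)^d$ be its zero set. For a face $G$ of $P$, the terms of $f$ with exponent in $G$ define in the same way a hypersurface $Z_G\subset(\CC^*)^{\dim G}$, which is empty if $G$ is a vertex.

Let $\Sigma$ be a fan refining the normal fan of $P$ whose toric variety $Y$ is smooth and projective, and let $S$ be the closure of $Z$ in $Y$. We write $e(\cdot)$ for the topological Euler characteristic, which is additive over decompositions into locally closed subvarieties.

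\begin{theorem}[Khovanskii~\cite{Khovanskii1,Khovanskii2}; see also~\cite{DanilovKhovanskii}]
\label{thm:khovanskii}
\
\begin{enumerate}
\item $S$ is smooth and transversal to all torus orbits, and it is irreducible if $d\ge2$. If the relative interior of a cone $\tau\in\Sigma$ lies in the relative interior of the normal cone of a face $G$, then $S$ meets the orbit of $\tau$ in a copy of $Z_G\times(\CC^*)^{d-\dim\tau-\dim G}$.
\item $e(Z)=(-1)^{d-1}\vol(P)$.
\item Let $d\ge 2$ and let $\omega$ be the residue along $Z$ of $\frac{dt_1\wedge\dots\wedge dt_d}{t_1\cdots t_d\,f}$, a regular form with no zeros on $Z$. The forms $t^m\omega$, with $m$ an interior lattice point of $P$, are a basis of the holomorphic $(d-1)$-forms on $S$. Moreover, $H^i(S,\mathcal O_S)=0$ for $0<i<d-1$.
\end{enumerate}
\end{theorem}

Every lattice polytope $I$ whose normal fan is refined by $\Sigma$ defines a base-point-free toric divisor $D_I$ on $Y$, whose sections are spanned by the monomials with exponent in $I$. The hypersurface $S$ is linearly equivalent to $D_P$, and intersection numbers of these divisors are mixed volumes~\cite[Sections~3.4 and~5.4]{Fulton}.

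\subsection{Minimal surfaces}

The following classical facts can be found in~\cite{BHPV}. A divisor is \emph{nef} if it has non-negative intersection with every effective divisor.

\begin{theorem}
\label{thm:minimal}
Let $S$ be a smooth projective complex surface with a non-zero holomorphic $2$-form. There is a composition $\sigma:S\to X$ of $\nu\ge0$ blow-ups of points, with $X$ smooth and projective and its canonical class $K_X$ nef. Moreover:
\begin{enumerate}
\item $\sigma$ contracts exactly $\nu$ irreducible curves, called \emph{exceptional}, and $e(S)=e(X)+\nu$.
\item $K_S\sim\sigma^*K_X+E$, where $E$ is an effective divisor whose support is the union of the exceptional curves. The divisor of every non-zero holomorphic $2$-form on $S$ is at least $E$.
\item (Noether's formula) $e(X)+K_X^2=12\chi(\mathcal O_X)=12\chi(\mathcal O_S)$.
\end{enumerate}
\end{theorem}

Since $K_X$ is both nef and effective, $K_X^2\ge0$.

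\section{A structure theorem for \texorpdfstring{$3$}{3}-polytopes of large volume}
\label{sec:structure}

\subsection{A formula for the volume}
\label{sec:formula}

In this subsection and the next, $P$ is a lattice $3$-polytope with $k\ge1$ interior and $b$ boundary lattice points. Let $s\ge4$ be the number of lattice points in the union of its edges, and let $I$ be the convex hull of its interior lattice points. The lattice points of $I$ are exactly those $k$ points.

Take $f$ generic with support $P\cap\Z^3$, and choose $\Sigma$ to refine the normal fans of both $P$ and $I$. By Theorem~\ref{thm:khovanskii}(3), the surface $S$ has non-zero holomorphic $2$-forms and $\chi(\mathcal O_S)=k+1$. Let $\sigma:S\to X$ be as in Theorem~\ref{thm:minimal}, and let $D=S\setminus Z$. By transversality, $D$ has pure dimension one.

For $m\in I\cap\Z^3$, the holomorphic form $t^m\omega$ vanishes on every exceptional curve, and it has no zeros on $Z$. Hence \emph{all exceptional curves are components of $D$}. It follows that $\sigma$ identifies $Z$ with an open subset of $X$. We denote by $C_1,\dots,C_r$ the irreducible curves in $X\setminus Z$, so that $D$ has $r+\nu$ irreducible components.

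\begin{theorem}
\label{thm:formula}
With this notation,
\[
\vol(P)=12k+2b+10-s-r-K_X^2.
\]
\end{theorem}

\begin{proof}
Let $f_0$, $f_1$ and $f_2$ be the numbers of vertices, edges and facets of $P$. We decompose $D$ along torus orbits, and apply Theorem~\ref{thm:khovanskii} to $P$ and to its faces:
\begin{itemize}
\item A facet $G$ contributes one irreducible curve, of Euler characteristic $-\vol(G)$.
\item The relative interior of the normal cone of an edge $G$ is divided by $\Sigma$ into $a_G\ge0$ rays and $a_G+1$ two-dimensional cones. Each ray contributes $\vol(G)$ copies of $\CC^*$, and each two-dimensional cone contributes $\vol(G)$ points.
\item Vertices contribute nothing.
\end{itemize}
The components of $D$ are the closures of the curves in this list. Using $e(Z)=\vol(P)$, $e(\CC^*)=0$ and~\eqref{eq:surface}, we obtain
\begin{align*}
e(X)+\nu=e(S)&=\vol(P)-(2b-4)+\sum_{G\text{ edge}}(a_G+1)\vol(G),\\
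r+\nu&=f_2+\sum_{G\text{ edge}}a_G\vol(G).
\end{align*}
The lengths of the edges add up to $s-f_0+f_1$, and $f_0-f_1+f_2=2$. Subtracting the second equation from the first gives
\[
e(X)-r=\vol(P)-2b+s+2.
\]
The statement follows from Noether's formula $e(X)=12(k+1)-K_X^2$.
\end{proof}

For example, for the fifth dilation of a unimodular tetrahedron, $X$ is a quintic surface in $\PP^3$ and the $C_i$ are its four coordinate sections. The formula reads $125=48+104+10-28-4-5$.

\subsection{Bounding the correction terms}

Define $v_i\in\Z^3$ by the condition that $t^m$ has order $\langle m,v_i\rangle$ along $C_i$, for all $m\in\Z^3$.

\begin{lemma}
\label{lemma:r}
$r\ge4$.
\end{lemma}

\begin{proof}
Let $m\in\Z^3\setminus\{0\}$. If $t^m$ took a constant value $c$ on $Z$, then $f$ would divide $t^m-c$, which is impossible because the Newton polytope of $f$ is not contained in a line. So $t^m$ has a pole along some curve of $X$. Since $t^m$ is regular on $Z$, this means that $\langle m,v_i\rangle<0$ for some $i$. Thus the rational cone defined by the $r$ inequalities $\langle \cdot,v_i\rangle\ge0$ is $\{0\}$, and in $\R^3$ this requires at least four inequalities.
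\end{proof}

The bounds $2k-4$ and $3k-7$ in the next statement are those of the classical inequalities of Noether and Castelnuovo for surfaces of general type (see~\cite{BHPV}). We give a direct proof, which shows how they depend on the shape of $P$.

\begin{proposition}
\label{prop:K2}
Suppose that $k\ge2$.
\begin{enumerate}
\item $K_X^2+r\ge5$.
\item If $P$ is not elliptic, then $K_X^2\ge 2k-4$.
\item If $P$ is not elliptic and has width at least three, then $K_X^2\ge3k-7$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be the restriction of $D_I$ to $S$, let $B=\operatorname{div}(\omega)-M$, and let $L=\sigma^*K_X$. By Theorem~\ref{thm:khovanskii}(3), the divisors of holomorphic $2$-forms on $S$ are the divisors $M'+B$, where $M'\sim M$ runs over the linear system spanned by the monomials of $I$. That system has no base points, so Theorem~\ref{thm:minimal}(2) gives $B\ge E$. Thus
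\begin{equation}
\label{eq:decomposition}
L\sim M+(B-E),\qquad\text{with $B-E$ effective.}
\end{equation}
Since $L$ and $M$ are nef,
\begin{equation}
\label{eq:chain}
K_X^2=L^2\ \ge\ L\cdot M\ \ge\ M^2=\MV(P,I,I).
\end{equation}
We distinguish cases by the dimension of $I$. By Lemma~\ref{lemma:r}, part (1) holds whenever $K_X^2\ge1$.

\medskip
\emph{Case $\dim I=3$.} Here $k\ge4$. Let $I$ have $k'$ interior and $b'$ boundary lattice points, so that $k=k'+b'$. As $I$ lies in the interior of $P$, we have $h_P(u)\ge h_I(u)+1$ for every non-zero integer functional $u$. By~\eqref{eq:mixed}, \eqref{eq:surface} and Lemma~\ref{lemma:folklore}(2),
\[
K_X^2\ge \vol(I)+2b'-4\ge 3k'+3b'-7=3k-7\ge 2k-4>0.
\]
This gives all three parts.

\medskip
\emph{Case $\dim I=2$.} Here $k\ge3$. Let $w\ge2$ be the width of $P$ with respect to a primitive functional that is constant on $I$. By~\eqref{eq:mixed},
\[
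K_X^2\ge w\vol(I)\ge w(k-2),
\]
which again gives all three parts.

\medskip
\emph{Case $\dim I=1$.} Choose coordinates so that $I$ is parallel to the third axis. Let $Q$ be the projection of $P$ along that axis, and let $g\ge1$ be its number of interior lattice points. By definition, $P$ is elliptic if and only if $g=1$.

Since $\Sigma$ refines the normal fan of $I$, the function $t_3$ extends to a morphism $S\to\PP^1$. Let $F$ be its fiber over a general $c\in\CC^*$. Then $M\sim(k-1)F$ and $F^2=0$. The curve $F$ is smooth and has no component in $D$, so it is the smooth compactification of the curve $f(t_1,t_2,c)=0$ in $(\CC^*)^2$. The support of this polynomial is the projection of $P\cap\Z^3$, whose convex hull is $Q$. Its coefficients are generic for $c=1$, being sums of disjoint sets of coefficients of $f$, and therefore they are generic for all but finitely many $c$. By Theorem~\ref{thm:khovanskii} with $d=2$, the curve $F$ is irreducible of genus $g$. By adjunction, $K_S\cdot F=2g-2$. There are two possibilities.

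\begin{itemize}
\item \emph{Some exceptional curve maps onto $\PP^1$.} Then the images in $X$ of all fibers have a common point. So the irreducible curve $\overline F=\sigma(F)$ has $\overline F^2\ge1$, and in particular it is nef. Pushing~\eqref{eq:decomposition} forward shows that $K_X-(k-1)\overline F$ is equivalent to an effective divisor. Hence
\[
K_X^2\ge(k-1)\,K_X\cdot\overline F\ge(k-1)^2\,\overline F^2\ge (k-1)^2.
\]
This is at least $1$, $2k-4$ and $3k-7$, for every $k\ge 2$.

\item \emph{All exceptional curves lie in fibers.} Then $t_3$ defines a morphism $X\to\PP^1$, and $F$ is disjoint from $E$, so that we can regard it as a curve in $X$. By~\eqref{eq:chain},
\[
K_X^2\ge(k-1)\,L\cdot F=(k-1)\,K_S\cdot F=(k-1)(2g-2).
\]
If $P$ is not elliptic then $g\ge2$, which gives (2). If, in addition, $P$ has width at least three, then so does $Q$. Then $g\ge3$ by Lemma~\ref{lemma:folklore}(1), which gives (3).

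For (1) we show that $r\ge5$. Let $m\in\Z^2\times\{0\}$ be non-zero. Since $Q$ is two-dimensional, $t^m$ is not constant on $F$, so it has a pole at some point of $F$. This point lies on a curve $C_i$ with $\langle m,v_i\rangle<0$. As $t_3$ takes the value $c$ at that point, it has order zero along $C_i$. The argument of Lemma~\ref{lemma:r}, now in $\R^2$, shows that there are at least three curves $C_i$ along which $t_3$ has order zero. There is a fourth along which $t_3$ vanishes, and a fifth along which it has a pole.\qedhere
\end{itemize}
\end{proof}

\subsection{Polytopes that project to a triangle}

In the next lemma $P$ is allowed to be hollow.

\begin{lemma}
\label{lemma:triangle}
Let $P$ be a lattice $3$-polytope of size $n$ that projects onto a triangle $Q$ with at most one interior lattice point. Then $\vol(P)<(n-2)\vol(Q)$. In particular, if $\vol(Q)\le9$ then $\vol(P)\le 9n-19$.
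\end{lemma}

\begin{proof}
Write $P=\{(q,z):q\in Q,\ \alpha(q)\le z\le\beta(q)\}$ and let $h=\beta-\alpha$. Three points of $P$ lying over the three vertices of $Q$ span the graph of an affine function $\lambda$ on $Q$, with $\alpha\le\lambda\le\beta$.

The upper facets of $P$ project to a subdivision of $Q$ into lattice polygons, which we refine to a triangulation with $\vol(Q)$ unimodular triangles. On each triangle $T$ the function $\beta-\lambda$ is affine, so $6\int_T(\beta-\lambda)$ is the sum of its values at the vertices of $T$. This is at most the sum of its values over $Q\cap\Z^2$. The same applies to $\lambda-\alpha$ and the lower facets. Adding up,
\[
\vol(P)=6\int_Qh\ \le\ \vol(Q)\sum_{q\in Q\cap\Z^2}h(q).
\]
Let $n(q)$ be the number of lattice points of $P$ lying over $q$.
\begin{itemize}
\item At each of the three vertices of $Q$ we have $h(q)=n(q)-1$.
\item At the interior lattice point, if there is one, $h(q)<n(q)+1$.
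\item Let $q_0,\dots,q_\ell$ be the lattice points along an edge of $Q$. We claim that $\sum_{0<i<\ell}h(q_i)\le\sum_{0<i<\ell}n(q_i)$. If the face of $P$ over this edge is a segment, the left side is zero. Otherwise the face is a lattice polygon with at least $n(q_0)+n(q_\ell)$ boundary lattice points. Computing its area by trapezoids and by Pick's formula gives
\[
\frac{h(q_0)+h(q_\ell)}2+\sum_{0<i<\ell}h(q_i)\ \le\ \frac{n(q_0)+n(q_\ell)}2-1+\sum_{0<i<\ell}n(q_i),
\]
which is the claim, by the first item.
\end{itemize}
Therefore $\sum_q h(q)<n-2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:pick} and~\ref{thm:structure}}

\begin{proof}[Proof of Theorem~\ref{thm:pick}]
Since $s\ge4$ and $r\ge4$, Theorem~\ref{thm:formula} gives
\begin{equation}
\label{eq:basic}
\vol(P)\le 12k+2b+2-K_X^2,
\end{equation}
and $K_X^2\ge0$. For $k\ge2$, use Proposition~\ref{prop:K2}(1) in place of $r\ge4$.
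\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For $n\ge7$ we have $10n-26\ge9n-19\ge44$, so in both parts $\vol(P)>9n-19\ge44$. By Theorem~\ref{thm:hollow} and Lemma~\ref{lemma:triangle}, $P$ is not hollow. If $k=1$, Theorem~\ref{thm:pick} gives $\vol(P)\le 2n+12\le 9n-19$. Hence $k\ge2$.

If $P$ is elliptic, then its base is not a triangle, by Theorem~\ref{thm:reflexive} and Lemma~\ref{lemma:triangle}. So the base has width two, and so does $P$. Both conclusions hold.

If $P$ is not elliptic, then~\eqref{eq:basic}, Proposition~\ref{prop:K2}(2) and $b\ge4$ give
\[
\vol(P)\le 10k+2b+6=10n-8b+6\le 10n-26,
\]
which proves (1). If $P$ also had width at least three, Proposition~\ref{prop:K2}(3) would give
\[
\vol(P)\le 9k+2b+9=9n-7b+9\le 9n-19.
\]
This proves (2).
\end{proof}

\section{Classification of \texorpdfstring{$3$}{3}-polytopes of large volume}
\label{sec:classification}

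\subsection{Tetrahedra over a reflexive quadrilateral}

Let $P$ be a lattice tetrahedron that projects onto a reflexive quadrilateral $Q$, with the origin as interior point. We take the projection to forget the third coordinate. The vertices of $P$ are then $(q_i,z_i)$, where $q_1,\dots,q_4$ are the vertices of $Q$ in cyclic order and $z_i\in\Z$.

The upper and lower facets of $P$ project to the two triangulations of $Q$ by a diagonal. Over the boundary of $Q$ there are only four edges of $P$. Over the origin there is a segment, which we call the \emph{axis} of $P$. The heights of its ends are found by writing the origin as a convex combination in each of the two triangulations. Thus:
\begin{itemize}
\item The interior lattice points of $P$ are the lattice points in the relative interior of the axis.
\item $P$ is clean if and only if those four edges are primitive and the ends of the axis are not lattice points.
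\end{itemize}
Table~\ref{table:quadrilaterals} gives, for each $Q$, the determinant of $P$ and the ends of its axis. In each row the ratio $\rho$ between the volume and the length of the axis does not depend on the $z_i$.

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.6}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|}
\hline
$q_1,\ q_2,\ q_3,\ q_4$ & $\vol(P)$ & \textbf{Ends of the axis} & $\rho$\\
\hline
$(1,0),(0,1),(-1,0),(0,-1)$ & $2|z_1-z_2+z_3-z_4|$ & $\frac{z_1+z_3}2$, $\frac{z_2+z_4}2$ & $4$\\
$(1,0),(1,1),(0,1),(-1,-1)$ & $|2z_1-3z_2+2z_3-z_4|$ & $\frac{z_1+z_3+z_4}3$, $\frac{z_2+z_4}2$ & $6$\\
$(-1,-1),(1,-1),(0,1),(-1,1)$ & $2|z_1-z_2+2z_3-2z_4|$ & $\frac{z_1+z_2+2z_3}4$, $\frac{z_2+z_4}2$ & $8$\\
$(-1,-1),(1,-1),(1,1),(-1,1)$ & $4|z_1-z_2+z_3-z_4|$ & $\frac{z_1+z_3}2$, $\frac{z_2+z_4}2$ & $8$\\
\hline
$(-1,1),(1,1),(1,0),(0,-1)$ & $|z_1-3z_2+4z_3-2z_4|$ & $\frac{z_1+z_3+z_4}3$, $\frac{z_1+z_2+2z_4}4$ & $12$\\
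$(2,-1),(0,1),(-1,0),(-1,-1)$ & $|z_1-3z_2+6z_3-4z_4|$ & $\frac{z_1+z_2+2z_3}4$, $\frac{z_1+3z_2+2z_4}6$ & $12$\\
$(2,-1),(0,1),(-1,1),(-1,-1)$ & $2|z_1-3z_2+3z_3-z_4|$ & $\frac{2z_1+3z_3+z_4}6$, $\frac{z_1+3z_2+2z_4}6$ & $12$\\
\hline
\end{tabular}
\medskip
\caption{The seven reflexive quadrilaterals and the tetrahedra over them. We call the last three $Q_U$, $Q_V$ and $Q_W$. Their volumes are $5$, $7$ and $8$.}
\label{table:quadrilaterals}
\end{table}

\begin{theorem}
\label{thm:quadrilaterals}
Let $k\ge1$.
\begin{enumerate}
\item A clean tetrahedron with $k$ interior lattice points that projects onto a reflexive quadrilateral either has volume at most $8(k+1)$ or is $\Z$-equivalent to one in Table~\ref{table:main}.
\item The ten tetrahedra in Table~\ref{table:main} are clean, and they have volume $N$, width two and $k$ interior lattice points. For $k\ge2$ they are elliptic and pairwise inequivalent.
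\end{enumerate}
\end{theorem}

\begin{proof}
The axis has length at most $k+1$, so in the first four rows of Table~\ref{table:quadrilaterals} the volume is at most $8(k+1)$. For each of the other rows we determine all clean tetrahedra and count their interior lattice points. We normalize the heights by $\Z$-equivalences $z\mapsto\pm z+\lambda(x,y)$, with $\lambda$ an integer affine function.

\begin{itemize}
\item \emph{Over $Q_U$.} The triangle $q_2q_3q_4$ is unimodular, so we may assume $z_2=z_3=z_4=0$ and $z_1=N>0$. This is $U(N)$, of volume $N$ and with axis $[N/4,N/3]$. The only non-primitive edge of $Q_U$ is $q_1q_2$, of length two. Hence $U(N)$ is clean if and only if $N$ is odd and not a multiple of three. Such an $N$ is uniquely written as $12j+\varepsilon$ with $\varepsilon\in\{\pm1,\pm5\}$, and then the number of interior lattice points is
\[
\lfloor N/3\rfloor-\lfloor N/4\rfloor=j+\lfloor\varepsilon/3\rfloor-\lfloor\varepsilon/4\rfloor=j.
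\]

\item \emph{Over $Q_V$.} Again $q_2q_3q_4$ is unimodular, and the same normalization gives $V(N)$, of volume $N$ and with axis $[N/6,N/4]$. The non-primitive edges of $Q_V$ are $q_1q_2$ and $q_1q_4$, of lengths two and three. Hence $V(N)$ is clean if and only if $\gcd(N,6)=1$. Such an $N$ is uniquely written as $12j+\varepsilon$ with $\varepsilon\in\{\pm1,\pm7\}$, and the number of interior lattice points is
\[
\lfloor N/4\rfloor-\lfloor N/6\rfloor=j+\lfloor\varepsilon/4\rfloor-\lfloor\varepsilon/6\rfloor=j.
\]

\item \emph{Over $Q_W$.} The edge $q_2q_3$ is primitive, so we may assume $z_2=z_3=0$. Adding a multiple of $1-y$ to the heights we get $z_4\in\{0,1\}$. The edges $q_3q_4$, $q_1q_2$ and $q_1q_4$ have lengths two, two and three. The edges of $P$ over them are primitive if and only if $z_4=1$, $z_1$ is odd and $z_1\not\equiv1\pmod3$. The map $z\mapsto 1-y-z$ then fixes $z_2,z_3,z_4$ and replaces $z_1$ with $2-z_1$, so we may assume $z_1>1$.

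Thus $z_1=1+N/2$, where the volume $N$ is a multiple of four but not of three. That is, $P=W(N)$ with $N=12j+\varepsilon$ and $\varepsilon=\pm8$. The ends of the axis are $\frac12+\frac N{12}$ and $\frac12+\frac N6$. They are not integers, so $W(N)$ is clean, and its number of interior lattice points is
\[
j+\left\lfloor\tfrac12+\tfrac\varepsilon6\right\rfloor-\left\lfloor\tfrac12+\tfrac\varepsilon{12}\right\rfloor=j.
\]
\end{itemize}

This proves (1), and the claims in (2) about cleanness, volume and interior points. The ten tetrahedra lie in the slab $|y|\le1$ and are not hollow, so they have width two. If $k\ge2$, their interior lattice points span the line of the axis, so they are elliptic and the base is an invariant. The three bases have different volumes, and tetrahedra with the same base are distinguished by $N$.
\end{proof}

\begin{remark}
For $k=1$ the ten tetrahedra have eight different volumes. By the main theorem of~\cite{5points} there are exactly eight clean tetrahedra of size five, one for each of these volumes. So Table~\ref{table:main} contains them all, and the only coincidences are $U(11)\cong V(11)$ and $U(13)\cong V(13)$.
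\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that $n\le7$. Then $n\ge5$ and part (1) follows from Theorem~\ref{thm:small}, since $W(12n-40)$ has size $n$, width two and volume $12n-40$. Part (3) is vacuous because $12n-40\le 10n-26$. From now on, let $n\ge8$.

We begin with (3). By Theorem~\ref{thm:structure}(1), the tetrahedron $P$ projects onto a reflexive polygon that is not a triangle, hence onto a reflexive quadrilateral. It has $k=n-4$ interior lattice points and $\vol(P)>10n-26>8(k+1)$. By Theorem~\ref{thm:quadrilaterals}(1), it appears in Table~\ref{table:main}.

For (1) and (2), assume either that $\vol(P)\ge 12n-40$, or that $n\ge11$ and $\vol(P)\ge12n-47$. In both cases $\vol(P)>10n-26$, so $P$ is elliptic and in particular $k\ge2$. By Theorem~\ref{thm:pick},
\[
12n-47\le\vol(P)\le 12k+2b+1=12n-10b+1.
\]
Hence $b=4$, which means that $P$ is a clean tetrahedron. By (3), it is one of the tetrahedra of Table~\ref{table:main} with $k=n-4$ and $N>12k$. These are
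\[
W(12k+8),\quad V(12k+7),\quad U(12k+5),\quad U(12k+1),\quad V(12k+1).
\]
By Theorem~\ref{thm:quadrilaterals}(2) they have size $n$ and width two, and they are pairwise inequivalent. The first has volume $12n-40$ and the others have smaller volume. \qed

\section{Towards a classification in smaller volume}
\label{sec:towards}

Theorem~\ref{thm:structure} reduces the classification in width larger than one and volume above $10n-26$ to polytopes lying over eleven polygons. We have carried it out for clean tetrahedra, and for arbitrary polytopes only above $12(n-4)$. The examples in this section show how far the bounds of Section~\ref{sec:structure} could be improved.

\begin{proposition}
The first bound of Theorem~\ref{thm:pick} is attained for $k=1$, and the second is attained for every $k\ge2$.
\end{proposition}

\begin{proof}
The tetrahedron $\conv\{(0,0,0),(3,1,0),(0,3,1),(1,0,3)\}$ has volume $28$. It lies in $\{x,y,z\ge0,\ x+y+z\le4\}$, so its centroid $(1,1,1)$ is its only interior lattice point. Its facets have volumes $7,1,1,1$, so $b=7$ by~\eqref{eq:surface}. Indeed, $28=12+14+2$.

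For $k\ge2$ consider $\conv\{(0,0,0),(3,0,1),(0,3,2),(1,0,2k+2)\}$, of volume $18k+15$. It projects onto $\conv\{(0,0),(3,0),(0,3)\}$, and over two sides of this triangle it has only a primitive edge. Over the side $y=0$ it has a facet of volume $6k+5$ with primitive edges, which therefore has $3k+2$ lattice points in its relative interior. The fiber over $(1,1)$ is $[1,k+\frac{11}6]$, with one boundary and $k$ interior lattice points. So $b=3k+7$ and $12k+2b+1=18k+15$.
\end{proof}

\begin{proposition}
For every even $n\ge8$ there is a clean tetrahedron of size $n$, width two and volume $10n-28$ that is not elliptic. In particular, it is not in Table~\ref{table:main}.
\end{proposition}

\begin{proof}
Write $n=2j+4$ with $j\ge2$, and consider
\[
\conv\{(0,1,0),\ (1,1,0),\ (0,-1,1),\ (5,-1,10j+7)\},
\]
of volume $20j+12=10n-28$. It meets the planes $y=\pm1$ in primitive edges. It meets the plane $y=0$ in the parallelogram whose vertices have $(x,z)$ equal to $(0,\frac12)$, $(\frac12,\frac12)$, $(\frac52,5j+\frac72)$ and $(3,5j+\frac72)$. This parallelogram has no lattice points with $x\in\{0,3\}$, and its sections at $x=1$ and $x=2$ are
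\[
\left[j+\tfrac{11}{10},\ 2j+\tfrac{17}{10}\right]\qquad\text{and}\qquad\left[3j+\tfrac{23}{10},\ 4j+\tfrac{29}{10}\right].
\]
Each contains $j$ integers, none of them an endpoint. So the tetrahedron is clean, and its $2j$ interior lattice points are not collinear.
\end{proof}

\begin{proposition}
For every $n\ge7$ there is a lattice tetrahedron of size $n$, width three and volume $9n-36$.
\end{proposition}

\begin{proof}
We use the tetrahedron
\[
\conv\{(2,-1,1),\ (-1,2,-1),\ (-1,-1,0),\ (0,0,n-4)\}
\]
from~\cite{nonspanning}, of volume $9(n-4)$. Its lattice points are the first three vertices and the $n-3$ points $(0,0,0),\dots,(0,0,n-4)$. An integer functional that depends on $z$ gives it width at least $n-4\ge3$. The minimum over the other functionals is the width of its projection to the first two coordinates. This projection is the third dilation of a unimodular triangle, which has width three.
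\end{proof}

\end{document}
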